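\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\sch}{\mathscr{S}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The localization operators with two given windows and $L^p$-symbols form a subspace of the Schatten $p$-class. For $p=2$ it is dense exactly when the short-time Fourier transform of the windows vanishes only on a null set. We determine to what extent the zero set governs the other exponents. If one window has a moment of positive order in time and frequency, the zero set decides density for all $p$, and every possible range of exponents occurs for a Schwartz window. In Feichtinger's algebra no criterion in terms of the zero set exists for $1<p<2$, even for equal windows and under any subpolynomial weight. The main tool is a construction of windows whose ambiguity function is prescribed on a rectangle and has no zeros outside this rectangle and its mirror image.
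\end{abstract}

\title[Localization Operators and Zero Sets]{Density of Localization Operators and the Zeros of the Ambiguity Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We ask for which exponents $p$ every operator in the Schatten class $\sch^p$ is a limit of time-frequency localization operators, and how the answer depends on the windows. Write $\pi(z)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$ for $z=(x,\omega)\in\R^{2d}$. Given windows $\vf_1,\vf_2\in L^2(\R^d)$, the localization operator with symbol $a$ and the Berezin transform of an operator $T$ are
\[
A_a^{\vf_1,\vf_2}f=\int_{\R^{2d}}a(z)\ang{f,\pi(z)\vf_1}\,\pi(z)\vf_2\,dz,
\qquad
\B T(z)=\ang{T\pi(z)\vf_1,\pi(z)\vf_2}.
\]
Let $\D(\vf_1,\vf_2)$ be the set of $p\in[1,\infty]$ for which $\{A_a^{\vf_1,\vf_2}:a\in L^p\}$ is norm-dense in $\sch^p$. For $p=\infty$ we mean the compact operators and bounded symbols of compact support.

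Bayer and Gr\"ochenig \cite{BG} proved that density is equivalent to the injectivity of $\B$ on the dual Schatten class. In particular $\D(\vf_1,\vf_2)$ is a \emph{range}, by which we mean a subset of $[1,\infty]$ that contains with $p$ all larger exponents. They compared this range with the zero set
\[
Z(\vf_1,\vf_2)=\{z\in\R^{2d}:\ang{\vf_2,\pi(z)\vf_1}=0\}
\]
and showed that $2\in\D(\vf_1,\vf_2)$ if and only if $Z(\vf_1,\vf_2)$ is a null set. For $p\ne2$ they obtained one-sided conditions and left the characterization open.

For a closed set $Z\subseteq\R^n$ let $\U(Z)$ be the set of $p\in[1,\infty]$ such that $Z$ supports no non-zero distribution with Fourier transform in $L^{p'}$, where $p'$ is the conjugate exponent. The positive half of the answer is as follows.

\begin{theorem}\label{thm:crit}
Let $\vf_1,\vf_2\in L^2(\R^d)$. The ranges $\D(\vf_1,\vf_2)$ and $\U(Z(\vf_1,\vf_2))$ agree outside the interval $(1,2)$. They are equal if one of the two windows satisfies
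\begin{equation}\label{eq:moment}
\int_{\R^d}|t|^{2\eps}\big(|\vf(t)|^2+|\hat\vf(t)|^2\big)\,dt<\infty\qquad\text{for some }\eps>0 .
\end{equation}
\end{theorem}

Condition \eqref{eq:moment} holds in the modulation space $M^1_v$ with $v(z)=(1+|z|)^\eps$. Our main result says that nothing of the criterion survives in $(1,2)$ under smaller weights. Call a weight $v\ge1$ \emph{subpolynomial} if $v(z)\le C_\eps(1+|z|)^\eps$ for every $\eps>0$. The weight $v=1$ gives Feichtinger's algebra $M^1$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $v$ be a subpolynomial weight. There is a closed set $Z\subseteq\R^{2d}$, compact if $d=1$, with the following property. For every range $D$ with $[2,\infty]\subseteq D\subseteq(1,\infty]$ there is a window $\vf\in M^1_v(\R^d)$ such that
\[
Z(\vf,\vf)=Z\qquad\text{and}\qquad\D(\vf,\vf)=D .
\]
\end{theorem}

Thus two windows in $M^1$ can have the same zero set, while the Berezin transform of the first is one-to-one on $\sch^q$ for all $q<\infty$ and that of the second is one-to-one on $\sch^q$ for no $q>2$. The restriction on $D$ is necessary: by Theorem~\ref{thm:crit}, two different ranges that belong to the same zero set both lie between $[2,\infty]$ and $(1,\infty]$.

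When the zero set is allowed to vary, there is no restriction at all.

\begin{theorem}\label{thm:schwartz}
For every $d\ge1$ and every range $D\subseteq[1,\infty]$ there is a Schwartz function $\vf\ne0$ on $\R^d$ with $\D(\vf,\vf)=D$.
\end{theorem}

In particular, vanishing only on a null set is not necessary for density at any $p>2$, and not sufficient at any $p<2$. The proof of Theorem~\ref{thm:main} rests on a construction of windows with exactly prescribed zeros (Theorem~\ref{thm:real}). Here is its simplest consequence.

\begin{theorem}\label{thm:zeros}
There is an open rectangle in the half-plane $\{x>0\}$ of $\R^2$ such that for every compact subset $K$ of it there is $\vf\in M^1(\R)$ with $Z(\vf,\vf)=K\cup(-K)$.
\end{theorem}

The closest earlier work is that of Kiukas, Lahti, Schultz and Werner \cite{KLSW}, which builds on \cite{We} and was applied to localization operators by Luef and Skrettingland \cite{LS}. It reduces the density problem to Wiener's problem on translates in $L^p$ and settles the endpoints: $p=1$ corresponds to an empty zero set and $p=\infty$ to a nowhere dense one. Theorem~\ref{thm:crit} combines this reduction with classical arguments of Beurling, Pollard and Herz \cite{Be,Po,He}. We include it because the other theorems show that it is sharp.

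Lev and Olevskii \cite{LO} proved that for each $p\in(1,2)$ the zero set does not decide Wiener's problem. From this, \cite{KLSW} derives a counterexample among general trace class operators. It is an average of phase space shifts of a fixed operator, with no control of the rank. Localization operators correspond to rank one, and this constraint is the main difficulty of the present paper. It also forces us to strengthen the Lev--Olevskii example from $\ell^1$ to $\ell^{1/2}$ coefficients (Theorem~\ref{thm:rough}).

Windows without zeros were constructed by Gr\"ochenig, Jaming and Malinnikova \cite{GJM}, and we use one of their examples. De Dios Pont, Jaming, Liehr and Taylor \cite{DJLT} recently prescribed the \emph{interior} of $Z(\vf,\vf)$ for $\vf\in L^2$, and they report an example of Bartusel with a nowhere dense zero set of positive measure. The interior decides only the case $p=\infty$. For Theorem~\ref{thm:main} we must control the whole zero set and also the way in which the function vanishes on it.

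Section~2 fixes the notation and recalls facts about sets of uniqueness. Section~3 describes when the Berezin transform has a kernel. Section~4 contains two constructions on the circle, and Section~5 the construction of the windows. The density results are deduced in Section~6.

\section{Prerequisites}

\subsection{Short-Time Fourier Transform and Modulation Spaces}

We write $V_gf(z)=\ang{f,\pi(z)g}$, $\vf_0(t)=2^{d/4}e^{-\pi|t|^2}$ and $\ang t=(1+t^2)^{1/2}$. We use the orthogonality relations $\ang{V_{g_1}f_1,V_{g_2}f_2}=\ang{f_1,f_2}\overline{\ang{g_1,g_2}}$ and the symmetry
\begin{equation}\label{eq:sym}
V_\vf\vf(-z)=e^{-2\pi ix\cdot\omega}\,\overline{V_\vf\vf(z)} .
\end{equation}
Up to a phase factor, $V_\vf\vf$ is the ambiguity function of $\vf$. The space $M^1_v$ consists of all $f$ with $\int|V_{\vf_0}f|\,v<\infty$. See \cite{Gr} for these facts.

An even function $w\ge1$ on $\R$ is an \emph{admissible weight} if it is non-decreasing on $[0,\infty)$ and
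\[
w(s+t)\le w(s)w(t),\qquad w(2t)\le Cw(t),\qquad w(t)\le C\ang t^{1/2}.
\]
Then $M^1_w$ refers to the weight $w(|z|)$. Every subpolynomial weight $v$ satisfies $v(z)\le w(|z|)$ for an admissible subpolynomial $w$, namely $w(t)=2\inf_{0<\eps\le1/2}C_\eps(1+|t|)^\eps$.

\subsection{Localization Operators and the Berezin Transform}

For $1\le q<\infty$ the map $a\mapsto A_a^{\vf_1,\vf_2}$ is bounded from $L^q$ to $\sch^q$, and $\B$ is bounded from $\sch^q$ to $L^q$. The same holds for $q=\infty$ with $B(L^2)$ in place of $\sch^q$. Moreover $\tr(T^*A_a^{\vf_1,\vf_2})=\int a\,\overline{\B T}$; see \cite{BG}. Hence $p\in\D(\vf_1,\vf_2)$ if and only if $\B$ is one-to-one on $\sch^{p'}$, where for $p=1$ this space is read as $B(L^2)$. (In \cite{BG} the two windows in $\B$ are exchanged. Passing from $T$ to $T^*$ shows that this does not affect injectivity.) For $\vf_1=\vf_2=\vf_0$ the Berezin transform is one-to-one on $B(L^2)$ \cite[Cor.~1.70]{Fo}.

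\subsection{Sets of Uniqueness}

Let $\FL^q$ be the space of distributions on $\R^n$ with Fourier transform in $L^q$. It is a module over $\FL^1$, so $FS$ is defined for $F\in\FL^1_{\rm loc}$ and compactly supported $S\in\FL^q$. Let $Z(F)$ be the zero set of $F$, and let $\I(F)$ be the set of $p\in[1,\infty]$ such that $FS\ne0$ for every compactly supported $S\in\FL^{p'}\setminus\{0\}$.

Since we may multiply $S$ by test functions, $\U(Z)$ and $\I(F)$ are determined locally. Both are invariant under affine changes of variables. The set $\I(F)$ does not change if $F$ is conjugated or multiplied by a smooth function without zeros. If $q<\infty$, the support of $S\in\FL^q$ has no isolated points, because a distribution supported at one point has a polynomial Fourier transform.

On $\T=\R/\Z$ we write $\|S\|_q$ for the $\ell^q$-norm of the Fourier coefficients and $A_q$ for the corresponding space. With $A_{p'}$ in place of $\FL^{p'}$ we define $\U(E)$ for closed $E\subseteq\T$ and $\I(f)$ for $f\in A_1$. We get the same ranges if $E$ and $f$ are regarded as periodic objects on $\R$. Indeed, a test function times an element of $A_q$ lies in $\FL^q$, and a compactly supported element of $\FL^q$ has its periodization in $A_q$.

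The next lemma is classical \cite{Be,Po,He}.

\begin{lemma}\label{lem:BP}
Let $F\in\FL^1_{\rm loc}(\R^n)$, and let $S\in\FL^\infty$ have compact support.

(i) If $FS=0$, then $\supp S\subseteq Z(F)$. Hence $\U(Z(F))\subseteq\I(F)$.

(ii) The ranges $\U(Z(F))$ and $\I(F)$ agree outside $(1,2)$.

(iii) Let $F$ be locally H\"older continuous of order $\eps>0$. If $F$ vanishes on $\supp S$, then $F^NS=0$ for $N>n/\eps$. Moreover $\I(F)=\U(Z(F))$.
\end{lemma}

\begin{proof}
(i) By Wiener's lemma, $1/F$ is locally in $\FL^1$ outside $Z(F)$.

(ii) For $p=1$, note that $F$ annihilates the point mass at any of its zeros. For $p\ge2$ the elements of $\FL^{p'}$ are functions, and the product is the pointwise one.

(iii) Mollify $S$ at scale $r$. The result $S_r$ is $O(r^{-n})$ and is supported where $F=O(r^\eps)$. So $F^NS_r\to0$ uniformly, while $F^NS_r\to F^NS$ as distributions. If $S\in\FL^{p'}\setminus\{0\}$ is supported in $Z(F)$, then the last non-zero term of $S,FS,F^2S,\dots$ lies in $\FL^{p'}$ and is annihilated by $F$.
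\end{proof}

\begin{lemma}\label{lem:prod}
We have $\U(Z_1\times Z_2)=\U(Z_1)\cup\U(Z_2)$ and $\I(F\otimes1)=\I(F)$.
\end{lemma}

\begin{proof}
In one direction take tensor products of distributions. In the other, let $S\in\FL^q(\R^{n+m})\setminus\{0\}$ have compact support and define $S_\xi$ by $\widehat{S_\xi}=\hat S(\cdot,\xi)$. For some $\xi\in\R^m$ this is a non-zero element of $\FL^q(\R^n)$. It is supported in the projection of $\supp S$, and $(F\otimes1)S=0$ implies $FS_\xi=0$.
\end{proof}

\section{The Kernel of the Berezin Transform}

The following reduction is due to \cite{We,KLSW,LS}. We give the short proof in our notation.

\begin{proposition}\label{prop:red}
If $\vf_1,\vf_2\in L^2(\R^d)$, then $V_{\vf_1}\vf_2\in\FL^1_{\rm loc}$ and $\D(\vf_1,\vf_2)=\I(V_{\vf_1}\vf_2)$.
\end{proposition}

\begin{proof}
Let $k(z)=V_{\vf_0}\vf_1(-z)\overline{V_{\vf_0}\vf_2(-z)}$, an integrable function. Let $\B_0$ and $k_0(z)=e^{-\pi|z|^2}$ be the corresponding objects for the windows $(\vf_0,\vf_0)$. The definitions give
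\begin{equation}\label{eq:red1}
\B(A_a^{\vf_0,\vf_0})=a*k,\qquad\B_0(A_a^{\vf_0,\vf_0})=a*k_0 .
\end{equation}
Define the character $e_y$ by $\pi(y)\pi(z)=e_y(z)\pi(z)\pi(y)$. Then $\B\pi(y)=\ang{\pi(y)\vf_1,\vf_2}\,e_y$. Since $e_yV_{\vf_0}\vf_1=V_{\pi(y)\vf_0}(\pi(y)\vf_1)$, the orthogonality relations yield
\begin{equation}\label{eq:red2}
e_y*k=\overline{V_{\vf_1}\vf_2(y)}\;V_{\vf_0}\vf_0(y)\,e_y .
\end{equation}
It follows that
\begin{equation}\label{eq:red3}
\B T*k_0=\B_0T*k
\end{equation}
for $T=\pi(y)$. At each point both sides are weak$^*$-continuous in $T$, and the $\pi(y)$ span a weak$^*$-dense subspace. So \eqref{eq:red3} holds on $B(L^2)$.

Let $q=p'$. If $T\in\sch^q\setminus\{0\}$ and $\B T=0$, then $a=\B_0T$ is a non-zero element of $L^q$ with $a*k=0$. Conversely, for such an $a$ the operator $A_a^{\vf_0,\vf_0}\in\sch^q$ is non-zero and lies in the kernel of $\B$, by \eqref{eq:red1}. Thus $\D(\vf_1,\vf_2)=\I(\hat k)$. By \eqref{eq:red2}, after a linear change of variables $\hat k$ is the product of $\overline{V_{\vf_1}\vf_2}$ and a smooth function without zeros.
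\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The first assertion follows from Proposition~\ref{prop:red} and Lemma~\ref{lem:BP}(ii). If $\vf$ satisfies \eqref{eq:moment} with $\eps\le1$, then $\|\pi(z)\vf-\vf\|_{L^2}=O(|z|^\eps)$. So $z\mapsto\pi(z)\vf$ and $z\mapsto\pi(z)^*\vf$ are locally H\"older continuous with values in $L^2$. Hence $V_{\vf_1}\vf_2$ is locally H\"older continuous, and Lemma~\ref{lem:BP}(iii) applies.
\end{proof}

\section{Two Constructions on the Circle}

\subsection{Sets with a Prescribed Range}

Results of the following kind are known; see \cite{HK,RS}. We include a proof of the form that we need.

\begin{lemma}\label{lem:sets}
For every range $D$ with $1\notin D$ there is a non-empty closed set $E\subseteq\T$ with $\U(E)=D$.
\end{lemma}

\begin{proof}
If $D=\emptyset$, take $E=\T$. Otherwise choose $\eps_j\in(0,1/4]$ such that, for $1\le q<\infty$, the series $\sum\eps_j^{q-1}$ diverges exactly when $q'\in D$. A multiple of one of the sequences $1$, $2^{-j}$, $j^{-s}$, $(j\log^2(j+1))^{-s}$ will do.

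Let $h\in C_c^\infty(-1,1)$, $0\le h\le1$, $h=1$ on $[-1/2,1/2]$. Let $\lambda_j$ and $P_j$ be the multiples with mean $1$ of $1-h(t/\eps_j)$ and $h(4t/\eps_j)$, extended periodically from $[-1/2,1/2]$. Then
\[
1\le\|\lambda_j\|_q^q\le1+C_q\eps_j^{q-1},\qquad\|P_j\|_p\le C_p\,\eps_j^{-1/p}.
\]
Choose $n_j\ge1$ so that $P_j$ is within $2^{-j}$ of its partial Fourier sum of degree $n_j$ in $A_1$.

For $U,V\in A_1$ we have $\|U\,V(\nu\,\cdot)\|_q\to\|U\|_q\|V\|_q$ as $\nu\to\infty$, uniformly in $q$, and the mean tends to $\hat U(0)\hat V(0)$. This is clear for trigonometric polynomials and follows in general by approximation. So we can choose integers $\nu_j$ with $\nu_{j+1}>n_j\nu_j$ such that $S_j=\prod_{i\le j}\lambda_i(\nu_i\,\cdot)$ satisfies
\[
|\hat S_j(0)|\ge\tfrac12,\qquad\|S_j\|_q\le2\prod_{i\le j}\|\lambda_i\|_q\quad\text{for all }q.
\]
Let $E=\{t:\dist(\nu_jt,\Z)\ge\eps_j/2\text{ for all }j\}$. It contains the intersection of the decreasing sets $\supp S_j$, so it is not empty and $1\notin\U(E)$.

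If $\sum\eps_j^{q-1}<\infty$, a weak limit point of $(S_j)$ is a non-zero element of $A_q$ supported in $E$.

If the series diverges, let $\sigma=\sum_{j=m}^M\eps_j^{q-1}$ and $P=\sigma^{-1}\sum_{j=m}^M\eps_j^{q-1}P_j(\nu_j\,\cdot)$. Then $P$ vanishes near $E$. Apart from their means, the truncated summands have disjoint spectra. Since $(q-1)q'=q$ for $q>1$, this gives $\|P-1\|_{q'}\le2^{-m}+C\sigma^{-1/q}$, and the same bound is immediate for $q=1$. The right-hand side can be made arbitrarily small. Hence $\hat S(0)=0$ for every $S\in A_q$ supported in $E$. Applying this to $e^{2\pi ikt}S$ gives $S=0$.
\end{proof}

\subsection{A Cyclic Function with a Large Zero Set}

Fix an admissible subpolynomial weight $w$. Let $\W$ be the algebra of functions on $\T$ with $\sum_k|\hat f(k)|^{1/2}w(k)<\infty$. The square root is needed because in Section~5 each coefficient of $f$ arises as a product of two coefficients of an integrable window.

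\begin{theorem}\label{thm:rough}
There is $f\in\W$, $f\ge0$, with $\I(f)=(1,\infty]$ and $\U(Z(f))=[2,\infty]$.
\end{theorem}

We first treat one exponent. The proof uses derivatives of the Dirac measure composed with a random lacunary series, as in Kahane's version of Malliavin's theorem \cite{Ma,Ka}. The idea of extrapolating from a level far out in the tail of the series comes from \cite{LO} and the work of Piatetski-Shapiro, Kaufman and Kahane cited there. Here the extrapolation is done by Taylor's formula.

\begin{lemma}\label{lem:rough}
Let $2<q\le4$. There is $f\in\W$, $f\ge0$, such that $\I(f)\supseteq(1,\infty]$ and $Z(f)$ supports a non-zero element of $A_q$.
\end{lemma}

\begin{proof}
Put $\vartheta=2-4/q$, $\alpha=\vartheta/20$ and $c=\alpha/25$. Let $\xi_{n,j}$ be independent complex random variables with independent standard normal real and imaginary parts. With numbers $L_n\ge6/\alpha$ to be chosen, set
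\[
X_n(t)=\sum_{j\ge1}a_{n,j}\re\big(\xi_{n,j}e^{2\pi im_{n,j}t}\big),\qquad a_{n,j}=\frac{e^{-j/L_n}}{L_n},\quad m_{n,j}=4^{2^n(2j-1)} .
\]
The $m_{n,j}$ are distinct powers of $4$. There are $\sigma_n\in(0,1]$, decreasing in $n$ and depending only on $L_1,\dots,L_n$, such that $\E\sum_m|\hat X_n(m)|^{1/2}|m|^{\sigma_n}<\infty$. So almost surely $X_n$ belongs to $\W$ and is H\"older continuous of order $\sigma_n$.

\emph{Step 1. Decay of exponentials.} Let $\Omega_k(s)=\min(1,L_k/|s|)^{\alpha L_k}$. Let $Y$ be a bounded random function on $\T$, independent of $X_1,\dots,X_n$, and put $y=\sup_t(\E|Y(t)|^4)^{1/4}$. We claim that $H=Y\exp(i\sum_{k\le n}s_kX_k)$ satisfies
\begin{equation}\label{eq:decay}
\E\|H\|_q\le2^n\,y\prod_{k\le n}\Omega_k(s_k).
\end{equation}
We have
\[
\|H\|_4^4=\iiint H(t)\overline{H(t+t_1)}\,\overline{H(t+t_2)}H(t+t_1+t_2)\,dt\,dt_1\,dt_2 .
\]
Independence, H\"older's inequality and the Gaussian characteristic function give
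\[
\E\|H\|_4^4\le y^4\iint\prod_{k\le n,\,j\ge1}\exp\Big(-\tfrac12s_k^2a_{k,j}^2\,|1-e^{2\pi im_{k,j}t_1}|^2|1-e^{2\pi im_{k,j}t_2}|^2\Big)dt_1\,dt_2 .
\]
If the fractional parts of $m_{k,j}t_1$ and $m_{k,j}t_2$ both lie in $[1/4,3/4)$, the corresponding factor is at most $\exp(-2s_k^2a_{k,j}^2)$. These events have measure $1/4$. They are independent, since they depend on different digits in base $4$. So each pair $(k,j)$ with $|s_k|a_{k,j}\ge1$ contributes a factor $\frac34+\frac14e^{-2}<e^{-1/5}$. For given $k$ there are at least $L_k\log^+(|s_k|/L_k)-1$ such $j$. Therefore
\[
\E\|H\|_4^4\le y^4e^{n/5}\prod_{k\le n}\min(1,L_k/|s_k|)^{L_k/5}.
\]
Also $\E\|H\|_2^2\le y^2$ and $\|H\|_q\le\|H\|_2^{1-\vartheta}\|H\|_4^\vartheta$. Now \eqref{eq:decay} follows from H\"older's inequality.

\emph{Step 2. Distributions on the level sets.} Let $g\in C_c^\infty(-c,c)$, $0\le g\le1$, $g=1$ on $[-c/2,c/2]$. Put $G(s)=\frac1{2\pi}\int g(x)e^{is(c-x)}dx$. Then $g(x)=\int G(s)e^{is(x-c)}ds$ and $|G^{(M)}|\le(2c)^M$. Let $M_n=\lfloor\alpha L_n\rfloor-2$, so that $M_n\ge\alpha L_n/2$. Let $Q_n$ be the Taylor polynomial of $G$ at $0$ of degree less than $M_n$. Then
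\begin{equation}\label{eq:taylor}
\int|G-Q_n|\,\Omega_n\,ds\le4L_n\frac{(2cL_n)^{M_n}}{M_n!}\le4L_n\Big(\frac{2ecL_n}{M_n}\Big)^{M_n}\le4L_n2^{-M_n}.
\end{equation}
Set $S_0=1$ and
\[
S_n=\int_{\R^n}\prod_{k\le n}Q_k(s_k)e^{is_k(X_k-c)}\,ds .
\]
By \eqref{eq:decay} the integral converges absolutely in $A_q$, almost surely.

Let $\rho\in C_c^\infty(-1,1)$ have integral $1$. If we insert the factor $\prod_k\int\rho(x)e^{-irs_kx}dx$ in the integral, we obtain a function supported in $\{|X_k-c|\le r\text{ for }k\le n\}$. As $r\to0$ it tends to $S_n$ in $A_q$. Hence $S_n$ is supported in $\{X_1=\dots=X_n=c\}$.

In the last variable write $Q_n=(Q_n-G)+G$. To the first part apply \eqref{eq:decay} with $Y=1$ and then \eqref{eq:taylor}. The second part produces the factor $g(X_n)$, and we apply \eqref{eq:decay} in $n-1$ variables with $Y=g(X_n)-1$. This gives
\[
\E\|S_n-S_{n-1}\|_q\le C_n\Big(4L_n2^{-M_n}+\sup_t\PP\big(|X_n(t)|>c/2\big)^{1/4}\Big),
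\]
where $C_n$ depends only on $L_1,\dots,L_{n-1}$. The variance of $X_n(t)$ is at most $1/(2L_n)$. So the right-hand side tends to $0$ as $L_n\to\infty$.

\emph{Step 3. Choice of the parameters.} Let $u_n=(1-X_n/c)^2$ and $p_n=1+1/n$. Fix an integer $N_n>1/\sigma_{n-1}$, where $\sigma_0=1$. We have $\E\|X_n\|_1\le2$, $\E\|X_n\|_{p_n}^{p_n}\le CL_n^{1-p_n}$, and
\[
\|u_n^{N_n}-1\|_{p_n}\le2N_n\,(1+\|X_n\|_1/c)^{2N_n}\,\|X_n\|_{p_n}/c .
\]
Thus $\|u_n^{N_n}-1\|_{p_n}\to0$ in probability as $L_n\to\infty$. Choose the $L_n$ one after another so that
\[
\E\|S_n-S_{n-1}\|_q\le10^{-n},\qquad\PP\big(\|u_n^{N_n}-1\|_{p_n}>2^{-n}\big)\le10^{-n}.
\]
With probability at least $2/3$ we then have $\sum_n\|S_n-S_{n-1}\|_q<1/2$ and $\|u_n^{N_n}-1\|_{p_n}\le2^{-n}$ for all $n$. Fix such an outcome, at which all the almost sure statements above hold as well. Then $S=\lim S_n$ is a non-zero element of $A_q$ supported in $E=\bigcap_nZ(u_n)$.

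\emph{Step 4. The function.} Let $f=\sum_n\eps_nu_n$. We let $\eps_n>0$ decrease so fast that $f\in\W$ and that $P_n=\big(\sum_{k\ge n}(\eps_k/\eps_n)u_k\big)^{N_n}$ satisfies $\|P_n-u_n^{N_n}\|_1\le2^{-n}$ for all $n$. Then $f\ge0$ and $Z(f)=E$.

Suppose that $T\in A_r$, $r<\infty$, and $fT=0$. Then $\supp T\subseteq E$. The function $f_n=\sum_{k<n}\eps_ku_k$ vanishes on $E$ and is H\"older continuous of order $\sigma_{n-1}$. So $f_n^{N_n}T=0$ by Lemma~\ref{lem:BP}(iii). Since $(f-f_n)T=-f_nT$, it follows that $P_nT=0$. Once $p_n\le r'$, we obtain
\[
|\hat T(0)|\le\|T\|_r\,\|1-P_n\|_{r'}\le2^{1-n}\|T\|_r .
\]
Hence $\hat T(0)=0$. The same applies to $e^{2\pi ikt}T$, so $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Let $f_m$ and $S_m$ be given by Lemma~\ref{lem:rough} for $q=2+1/m$. Choose closed arcs $J_m$ and smooth functions $\chi_m\ge0$ with $\chi_m=1$ near $J_m$, such that the supports of the $\chi_m$ are disjoint, avoid $0$, and shrink to $0$. After translating $f_m$ we may assume that $\supp S_m$ meets the interior of $J_m$. Let $f_0\ge0$ be smooth with zero set $\{0\}\cup\bigcup_mJ_m$. Put $f=f_0+\sum_{m\ge1}\eps_m\chi_mf_m$, with $\eps_m>0$ so small that $f\in\W$. Then $Z(f)\supseteq J_m\cap Z(f_m)$ for all $m$, so $\U(Z(f))$ contains no $p<2$.

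Let $T\in A_r$, $r<\infty$, and $fT=0$. Then $\supp T\subseteq Z(f_0)$. Let $T_m$ be the part of $T$ on $J_m$, obtained with a smooth cutoff. It satisfies $(f_0+\eps_mf_m)T_m=0$, and $f_0^2T_m=0$ by Lemma~\ref{lem:BP}(iii). Hence $f_m^2T_m=0$, and so $T_m=0$. Thus $T$ is supported at $0$, which forces $T=0$. The remaining assertions follow from Lemma~\ref{lem:BP}(ii).
\end{proof}

\section{Windows with Prescribed Zeros}

In this section $d=1$. Both constructions arrange the supports so that the ambiguity function depends linearly on a part of the window. This device is also used in \cite{DJLT}.

\subsection{Schwartz Windows}

\begin{proposition}\label{prop:lines}
Let $E\subseteq[1,3]$ be compact. There is a Schwartz function $\vf\ne0$ such that $V_\vf\vf$ vanishes on $E\times\R$ and all its zeros outside $(E\cup(-E)\cup\{0\})\times\R$ are isolated.
\end{proposition}

\begin{proof}
Choose $0<r_j<1/4$ and $x_j\ge3r_j$ with $\dist(x_j,E)>2r_j$, such that the rectangles
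\[
R_j=\{|x-x_j|<r_j,\ |\omega|<1/(8r_j)\}
\]
cover $((0,\infty)\setminus E)\times\R$. Let $\psi$ be smooth, positive on $(-1,1)$ and zero elsewhere. Put $\psi_j(t)=\psi((t-a_j)/r_j)$ and $\tilde\psi_j(t)=\psi_j(t-x_j)$. Let $a_j$ grow so fast that the supports of the $j$-th pair are at distance more than $4+\max_{i\le j}x_i$ from those of all earlier pairs.

Set $\vf=\sum_j(c_j\psi_j+\tilde c_j\tilde\psi_j)$. Here $c_j,\tilde c_j$ are independent and uniformly distributed in discs about $0$, so small that the series always converges in the Schwartz space. For $x\in E$ the functions $\vf$ and $\vf(\cdot-x)$ have product zero, so $V_\vf\vf=0$ on $E\times\R$.

On $R_j$ we have $V_\vf\vf=\tilde c_j\overline{c_j}\,V_{\psi_j}\tilde\psi_j+H_j$, where $H_j$ is smooth and does not depend on $\tilde c_j$. The function $V_{\psi_j}\tilde\psi_j$ has no zeros on $R_j$, because the argument of its integrand varies by at most $\pi/2$. By Sard's theorem, almost surely $\tilde c_j$ is a regular value of $-H_j/(\overline{c_j}V_{\psi_j}\tilde\psi_j)$ on $R_j$, and then the zeros in $R_j$ are isolated. For $x<0$ use \eqref{eq:sym}.
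\end{proof}

\subsection{Prescribing the Ambiguity Function}

For $\delta>0$ let
\[
Q=(19.5,20.5)\times(-\delta,\delta),\qquad Q^*=[19,21]\times[-2\delta,2\delta].
\]

\begin{theorem}\label{thm:real}
There is an absolute constant $\delta\in(0,1/400)$ with the following property. Let $w$ be an admissible weight, and let
\begin{equation}\label{eq:class}
F(x,\omega)=\sum_kF_k(x)e^{-2\pi is_k\omega}\ \text{ on }Q^*,\qquad\sum_k\|F_k\|_{C^8[19,21]}^{1/2}\,w(s_k)<\infty,
\end{equation}
with $s_k\in\R$. Assume that $\re F>0$ on $Q^*\setminus Q$. Then there are $\vf\in M^1_w(\R)$ and $c>0$ such that $V_\vf\vf=c\,e^{-2\pi ix\omega}F$ on $Q$ and $V_\vf\vf$ has no zeros outside $Q\cup(-Q)$.
\end{theorem}

The functions of the form \eqref{eq:class} form an algebra. It contains every smooth function, as one sees by cutting off and expanding in a Fourier series in $\omega$.

We shall work with
\[
[f_1,f_2](x,\omega)=\int f_1(t+x)\overline{f_2(t)}e^{-2\pi i\omega t}\,dt=e^{2\pi ix\omega}V_{f_2}f_1(x,\omega).
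\]
The window will be $\vf=\psi_h+u$, where $\psi_h(t)=h^{-2}te^{-t/h}\mathbf 1_{t>0}$ is a narrow copy of a window from \cite{GJM}. For $x>0$ and small $h$, the function $[\vf,\vf]$ behaves like
\begin{equation}\label{eq:model}
\Lambda(x,\omega)=u(x)+e^{2\pi i\omega x}\,\overline{u(-x)}+[u,u](x,\omega).
\end{equation}
We make $u$ small, and larger on the right than on the left. Then the first term dominates and there are no zeros. Near $x=20$ we make $u$ so small that the quadratic term takes over. This term is prescribed by pairing a correction with a comb, much as delta trains are used in operator identification \cite{KP}.

\begin{proof}
The letter $C$ denotes absolute constants. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\delta$, $F$ and $w$, but not on the parameters $\eps,\rho,h,\gamma$ introduced below. Let $\Sigma=[18,22]\times\R$.

\emph{Step 1. A majorant.} Write $\|F_k\|$ for the norm in \eqref{eq:class}. Let $\kappa(t)=\ang t^{-3}$ and
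\[
B_1(t)=\kappa(t)+c_1\sum_k\|F_k\|^{1/2}\big(\kappa(t-\delta s_k)+\kappa(t+\delta s_k)\big),
\]
where $c_1>0$ satisfies $2c_1\sum_k\|F_k\|^{1/2}\le1$. Then $M=\int B_1w$ is finite. Define
\[
B=\sum_{n\ge1}n^{-2}M^{1-n}B_1^{*n},\qquad b(t)=B(\delta t).
\]
The function $B\ge\kappa$ is the convolution of $\kappa$ with an even positive measure of mass at most $C$. Hence $b$ is even and smooth, and for $j\le9$
\begin{equation}\label{eq:b1}
\begin{gathered}
\ang{\delta t}^{-3}\le b(t)\le C,\qquad\int b^2\le C/\delta,\\
|b^{(j)}|\le C\delta^jb,\qquad b(s+t)\le C\ang{\delta s}^3b(t).
\end{gathered}
\end{equation}
Using $\sum_{0<j<n}j^{-2}(n-j)^{-2}\le Cn^{-2}$, the properties of $w$, and $B\ge B_1$, we also get
\begin{equation}\label{eq:b2}
b*b\lesssim b,\qquad\int bw<\infty,\qquad\sum_k\|F_k\|\ang{\delta(t-s_k)}^{-6}\lesssim b(t)^2 .
\end{equation}

\emph{Step 2. The ansatz.} Let $\mu=\delta^{7/4}$ and $t_k=100k+50$ for $k\in\Z$. For $0<\rho<1$ we set
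\[
u=\rho^3\tau+\rho^4\lambda+\rho^5(g+\gamma)+\rho^8\zeta ,
\]
with the following ingredients.
\begin{itemize}
\item $\tau=i\sum_ka_k\theta(\cdot-t_k)$, where $a_k=b(t_k)$ for $k\ge0$ and $a_k=b(t_k)/2$ for $k<0$. The function $\theta$ is real, odd, supported in $[-4,4]$, smooth away from $0$, and equal to $t^4\sgn(t)/48$ on $[-3,3]$. Thus $|\tau(-x)|=|\tau(x)|/2$ for $x>0$.
\item $\lambda=i(\lambda_1-\lambda_2)$, where $\lambda_1,\lambda_2\ge0$ are smooth and supported in $[89,91]$ and $[106,114]$ respectively, $\int\lambda_1=1$, and $\lambda_2=1$ on $[107,113]$.
\item $g=\mu b\sigma$, where $\sigma$ is smooth, $0\le\sigma\le1$, $\sigma=0$ on $(-\infty,-1]\cup[19,21]$ and $\sigma=1$ on $[1,18]\cup[22,\infty)$. On $[-1,1]$ it is non-decreasing, with $\sigma'(0)>0$.
\item $\zeta\ge0$ is smooth, supported in $[17,23]$, and equal to $1+\delta$ on $[18,22]$.
\item $\gamma$ is the unknown. It lies in the Banach space $\Gamma$ of $C^3$-functions supported in $\bigcup_k(t_k+[19,21])$ with finite norm $\|\gamma\|=\max_{j\le3}\sup|\gamma^{(j)}|/b$.
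\end{itemize}
The functions $\theta,\lambda,\sigma$ are fixed once and for all.

Modulo $100$, the supports of $\tau$, $\gamma$ and $\lambda$ lie in $[46,54]$, $[69,71]$ and $[6,14]\cup[89,91]$. Therefore $[\tau,\tau]$, $[\tau,\lambda]$, $[\lambda,\tau]$, $[\tau,\gamma]$ and $[\gamma,\gamma]$ vanish on $\Sigma$, and $[\lambda,\lambda]=-\hat\lambda_1(\omega)$ there. Also $u(x)=\rho^5g(x)+\rho^8(1+\delta)$ and $u(-x)=0$ for $x\in[18,22]$. So on $\Sigma$
\begin{equation}\label{eq:strip}
\rho^{-8}\Lambda=\rho^{-3}g(x)+G_0+[\gamma,\tau]+\rho N(\gamma),
\end{equation}
where
\[
G_0=1+\delta-\hat\lambda_1(\omega)+[g,\tau]+[\tau,g].
\]
The term $N(\gamma)$ is a finite sum of brackets, multiplied by non-negative powers of $\rho$. Each of these brackets has one of the smooth functions $\lambda,g,\zeta$ as an entry. In particular $N$ is real-affine in $\gamma$.

\emph{Step 3. A right inverse.} For a continuous function $W$ supported in $Q^*$ put $K_W(x,t)=\int W(x,\omega)e^{2\pi i\omega t}d\omega$. Let $Y$ be the space of those $W$ for which $K_W$ is $C^8$ in $x$ and
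\[
\|W\|_Y=\max_{j\le8}\sup_{x,t}|\partial_x^jK_W(x,t)|/b(t)^2<\infty .
\]
Let $\chi(x,\omega)=\chi_1(x)\chi_2(\omega/\delta)$, with fixed smooth cutoffs $\chi_1,\chi_2$ such that $0\le\chi\le1$, $\chi=1$ on $Q$ and $\supp\chi\subseteq Q^*$. The inverse Fourier transform $\beta$ of $\chi_2(\cdot/\delta)$ satisfies $|\beta^{(j)}(t)|\le C\delta^{j+1}\ang{\delta t}^{-8}$ for $j\le9$. By \eqref{eq:b1},
\begin{equation}\label{eq:beta}
|\beta^{(j)}|*b^2\le C\delta^jb^2 .
\end{equation}
For $W\in Y$ the function $K_W(x,\cdot)$ is reproduced by convolution with $2\beta(2\,\cdot)$. Hence $|\partial_t^l\partial_x^jK_W|\le C\|W\|_Yb^2$ for $j,l\le8$. It follows that
\[
RW(t_k+y)=-100\,i\,a_k^{-1}\big((\partial_y-\partial_t)^5K_W\big)(y,t_k),\qquad y\in[19,21],
\]
defines a linear map $R:Y\to\Gamma$ of norm at most $C$. We claim that
\begin{equation}\label{eq:inverse}
[RW,\tau]=W\qquad\text{on }[18,22]\times[-\tfrac1{200},\tfrac1{200}].
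\end{equation}
Let $\gamma=RW$. Fourier expansion in $\omega$ on $[-\frac1{200},\frac1{200}]$ gives
\[
\sum_k(-ia_k)\gamma(t_k+y)e^{-2\pi i\omega t_k}=-(\partial_y-2\pi i\omega)^5W(y,\omega).
\]
Consequently
\[
[\gamma,\tau](x,\omega)=-e^{2\pi i\omega x}\int_{19}^{21}\partial_y^5\big(W(y,\omega)e^{-2\pi i\omega y}\big)\,\theta(y-x)\,dy .
\]
Here $|y-x|\le3$, and on $[-3,3]$ we have $\theta^{(4)}=\frac12\sgn$. Five integrations by parts prove \eqref{eq:inverse}.

\emph{Step 4. Estimates and the choice of $\delta$.} For $W=\chi[f_1,f_2]$ and $W=\chi[f_2,f_1]$ the function $K_W$ is, respectively,
\begin{equation}\label{eq:kernels}
\begin{gathered}
\chi_1(x)\int f_1(s+x)\overline{f_2(s)}\beta(t-s)\,ds,\\
\chi_1(x)\int f_2(s)\overline{f_1(s-x)}\beta(t-s+x)\,ds .
\end{gathered}
\end{equation}
No $x$-derivative falls on $f_2$. So by \eqref{eq:beta} both norms are at most $C$ if $|f_2|\le b$ and $|f_1^{(j)}|\le b$ for $j\le8$. Hence
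\begin{equation}\label{eq:N}
\|\chi N(\gamma)\|_Y+\sup_\Sigma|N(\gamma)|\lesssim1+\|\gamma\| .
\end{equation}
By \eqref{eq:b2} we have $\chi F\in Y$. Since $b(t)^2\ge\ang t^{-6}$, we have $\|\chi H\|_Y\lesssim\|H\|_{C^{14}(Q^*)}$ for smooth $H$.

As $\theta$ is odd, $\tau$ has a primitive that is bounded by $Cb$ and supported in $\bigcup_k(t_k+[-4,4])$. For $s$ in this set and $x\in[18,22]$, the function $\sigma$ is constant near $s\pm x$. Thus $|g^{(j)}(s\pm x)|\le C\mu\delta^jb(s)$ for $j\le9$. One integration by parts in \eqref{eq:kernels}, and in the brackets themselves, now gives
\begin{gather*}
\|\chi([g,\tau]+[\tau,g])\|_Y\le C\mu\delta,\\
|[g,\tau]|+|[\tau,g]|\le C\mu\big(1+\min(|\omega|,1)/\delta\big)\quad\text{on }\Sigma .
\end{gather*}
(For $|\omega|\ge1$ the second bound is trivial.) The last expression is at most $C\delta^{1/4}(\delta+\min(\omega^2,1))$.

The function $\delta^{-1}(1+\delta-\hat\lambda_1(\delta\omega))$ is bounded in $C^6[-2,2]$ uniformly in $\delta$. Hence $\|\chi(1+\delta-\hat\lambda_1)\|_Y\le C\delta^2$, and so $\|\chi G_0\|_Y\le C\delta^2$. Since $\lambda_1$ is a probability density, $\re(1-\hat\lambda_1(\omega))\ge c_0\min(\omega^2,1)$ with an absolute constant $c_0>0$. Finally $|[\gamma,\tau]|\le C\|\gamma\|/\delta$ on $\Sigma$.

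We can therefore fix an absolute $\delta$ so small that
\begin{equation}\label{eq:delta}
\|R(\chi G_0)\|\le\mu/20,\qquad\re G_0\ge\tfrac12\big(\delta+c_0\min(\omega^2,1)\big)\ \text{ on }\Sigma,
\end{equation}
and such that
\begin{equation}\label{eq:delta2}
|[\gamma,\tau]|\le\tfrac12\re G_0\qquad\text{on }\Sigma\cap\{|\omega|\ge\tfrac1{200}\},\quad\text{if }\|\gamma\|\le\mu/10 .
\end{equation}

\emph{Step 5. The rectangle.} Let $\vf=\psi_h+u$ with $0<h<1$. On $\Sigma$ define $H(\gamma)$ by
\[
\rho^8H(\gamma)=[\psi_h,\psi_h]+[u,\psi_h]+[\psi_h,u]-u(x).
\]
It is real-affine in $\gamma$. For fixed $\rho$ it tends to $0$ in $C^{14}([18,22]\times[-1,1])$ as $h\to0$, uniformly for $\|\gamma\|\le1$. To see this, split $\psi_h$ smoothly into a part supported in $[0,1]$ and a tail supported in $[1/2,\infty)$. The tail and all its derivatives are exponentially small, and all $x$-derivatives can be moved onto it. The first part is an approximate identity. Apart from the tail, it meets only the values of $u$ on $[18,23]$, where $u$ is smooth and independent of $\gamma$, and on $[-22,-17]$, where $u=0$.

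By \eqref{eq:strip}, on $\Sigma$ we have $\rho^{-8}[\vf,\vf]=G(\gamma)+[\gamma,\tau]$, where
\[
G(\gamma)=\rho^{-3}g(x)+G_0+\rho N(\gamma)+H(\gamma).
\]
For $\eps>0$ consider the real-affine map
\[
\gamma\longmapsto R\big(\chi(\eps F-G(\gamma))\big)
\]
on $\Gamma$, and note that $\chi(x,\omega)g(x)=0$. By \eqref{eq:N} and \eqref{eq:delta}, its Lipschitz constant is $O(\rho)+o(1)$, and its value at $0$ has norm at most $\mu/20+O(\eps+\rho)+o(1)$. Here $o(1)$ refers to $h\to0$ with $\rho$ fixed. So if first $\eps,\rho$ and then $h$ are small enough, the map has a fixed point with $\|\gamma\|\le\mu/10$. We use this $\gamma$ from now on.

By \eqref{eq:inverse},
\[
\rho^{-8}[\vf,\vf]=(1-\chi)G(\gamma)+\eps\chi F\qquad\text{on }[18,22]\times[-\tfrac1{200},\tfrac1{200}].
\]
On this set $\re G(\gamma)\ge\delta/2-O(\rho)-o(1)>0$. Hence $[\vf,\vf]=\eps\rho^8F$ on $Q$, and $\re[\vf,\vf]>0$ on the rest of this set.

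\emph{Step 6. There are no other zeros.} By \eqref{eq:sym} we may assume $x\ge0$. We have $|u^{(j)}|\lesssim\rho^3b$ for $j\le3$. With \eqref{eq:b2} this gives
\begin{equation}\label{eq:uu}
|[u,u](x,\omega)|\lesssim\rho^6\,b(x)\ang\omega^{-3}.
\end{equation}
Let $s=h^{-1}+2\pi i\omega$. Three integrations by parts applied to $t(u(x+t)-u(x))$ show that
\[
(hs)^2[u,\psi_h]=s^2\int_0^\infty u(x+t)\,te^{-st}\,dt=u(x)+O(b(x)/|s|).
\]
In the same way $(hs)^2[\psi_h,u]=e^{2\pi i\omega x}\overline{u(-x)}+O(b(x)/|s|)$. Also $|(hs)^2-1|\ang\omega^{-3}\le C/|s|$. Altogether
\begin{equation}\label{eq:asym}
(hs)^2[\vf,\vf]=P+\Lambda+O(b(x)/|s|).
\end{equation}
Here, with $y=2\pi h\omega$ and $A=(1+iy)^2/(2+iy)^2$,
\[
P=(hs)^2[\psi_h,\psi_h]=h^{-2}e^{-x/h}A\Big(x+\frac{2h}{2+iy}\Big).
\]
From $A=(2+y^2+iy)^2/(4+y^2)^2$ we read off $|A|\le1$, $\re A\ge1/4$ and $y\operatorname{Im}A\ge0$. Therefore $\re\big(A/(2+iy)\big)>0$, and
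\begin{equation}\label{eq:P}
\re P\ge\tfrac14h^{-2}xe^{-x/h},\qquad|P|\le h^{-2}e^{-x/h}(x+h).
\end{equation}
In particular $(hs)^2[\vf,\vf]=\Lambda+o(1)\,b(x)$ uniformly for $x\ge1$. We distinguish three cases. In each of them $\rho$ is taken small first, and then $h$.

(a) Let $x\ge1$, $x\notin[18,22]$. Then $g(x)=\mu b(x)$, and $g,\lambda,\zeta$ vanish at $-x$. If $\tau(x)\ne0$, then $\gamma(\pm x)=\lambda(x)=\zeta(x)=0$. Since $\tau$ is purely imaginary,
\[
|u(x)|\ge\frac{\rho^5\mu b(x)+\rho^3|\tau(x)|}{\sqrt2},\qquad|u(-x)|=\frac{\rho^3|\tau(x)|}2 .
\]
If $\tau(x)=0$, then $\re u(x)\ge\frac9{10}\rho^5\mu b(x)$ and $|u(-x)|\le\frac1{10}\rho^5\mu b(x)$. In both cases $|u(x)|-|u(-x)|\ge\frac12\rho^5\mu b(x)$. By \eqref{eq:model} and \eqref{eq:uu} we get $|\Lambda|\ge\frac14\rho^5\mu b(x)$, so $[\vf,\vf]\ne0$.

(b) Let $x\in[18,22]$ and $|\omega|\ge1/200$. By \eqref{eq:strip}, \eqref{eq:N}, \eqref{eq:delta} and \eqref{eq:delta2} we have $\re\Lambda\ge\rho^8\delta/8$. Again $[\vf,\vf]\ne0$.

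(c) Let $0\le x\le1$. The first two terms of $\Lambda$ have real part
\[
\rho^5\mu b(x)\big(\sigma(x)+\cos(2\pi\omega x)\,\sigma(-x)\big).
\]
Suppose $|\omega|x\le1/4$. Then this is at least $\rho^5\mu b(x)\sigma(0)$, so $\re\Lambda\gtrsim\rho^5$ by \eqref{eq:uu}. Since $\re P\ge0$ and $1/|s|\le h$, the right-hand side of \eqref{eq:asym} has positive real part.

Suppose $|\omega|x>1/4$. Then $\ang\omega^{-3}\le4x$ and $1/|s|\le\min(h,x)$. Since $\sigma(x)-\sigma(-x)\gtrsim x$, we obtain $\re\Lambda\gtrsim\rho^5x$. By \eqref{eq:P}, the real part of \eqref{eq:asym} is at least
\[
x\big(c_2+\tfrac14h^{-2}e^{-x/h}\big)-c_3\min(h,x),
\]
with $c_2,c_3>0$ independent of $h$. If $x>c_3h/c_2$, this is positive. Otherwise it is at least $x(\frac14h^{-2}e^{-c_3/c_2}-c_3)$, which is positive for small $h$.

It remains to check that $\vf\in M^1_w$. We have $|V_{\vf_0}u(x,\omega)|\lesssim b(x)\ang\omega^{-3}$ and $|V_{\vf_0}\psi_h(x,\omega)|\le C_he^{-|x|}\ang\omega^{-2}$. Since $w(|z|)\lesssim w(x)\ang\omega^{1/2}$, the claim follows from \eqref{eq:b2}.
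\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
For a compact set $K\subseteq Q$, apply Theorem~\ref{thm:real} to a smooth function $F\ge0$ with $Z(F)=K$.
\end{proof}

\section{Density Results}

It suffices to prove Theorems~\ref{thm:main} and~\ref{thm:schwartz} for $d=1$. Indeed, the tensor product of $\vf$ with the Gaussian on $\R^{d-1}$ lies in $M^1_w(\R^d)$, or in the Schwartz space, if $\vf$ does. Its ambiguity function is that of $\vf$ times a smooth function without zeros. So the zero set becomes $Z(\vf,\vf)\times\R^{2d-2}$, and the range is unchanged by Proposition~\ref{prop:red} and Lemma~\ref{lem:prod}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be an admissible subpolynomial weight with $v(z)\le w(|z|)$, and let $f$ be given by Theorem~\ref{thm:rough}. Put $\tilde f(x,\omega)=f(\omega/\delta)$ and
\[
I=[19.75,20.25],\qquad J=[-3\delta/4,3\delta/4],\qquad E=\{\omega\in J:f(\omega/\delta)=0\}.
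\]
Since $J$ is longer than a period, $\U(E)=[2,\infty]$. Let $K=I\times E$ and $Z=K\cup(-K)$. These sets do not depend on $D$.

Now let $[2,\infty]\subseteq D\subseteq(1,\infty]$. By Lemma~\ref{lem:sets} and an affine change of variables, there is a closed set $E_D\subseteq I$ with $\U(E_D)=D$. Choose smooth functions $H_0,H\ge0$ on $\R^2$ with $Z(H_0)=I\times J$ and $Z(H)=E_D\times E$. Set
\[
F=(\tilde f+H_0)\,H .
\]
Then $F\ge0$ and $Z(F)=K\subseteq Q$. Since $f\in\W$ and $w$ is doubling, $F$ is of the form \eqref{eq:class}.

We claim that $\I(F)=D$. Let $q<\infty$, and let $S\in\FL^q$ have compact support and satisfy $(\tilde f+H_0)S=0$. Then $\supp S\subseteq Z(H_0)$, so $H_0^3S=0$ by Lemma~\ref{lem:BP}(iii). Hence $\tilde f^3S=0$. By Theorem~\ref{thm:rough} and Lemma~\ref{lem:prod} it follows that $S=0$. Thus $F$ and $H$ annihilate the same compactly supported elements of $\FL^q$. Both have zeros, so neither range contains $1$. By Lemmas~\ref{lem:BP}(iii) and~\ref{lem:prod},
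\[
\I(F)=\I(H)=\U(E_D\times E)=D\cup[2,\infty]=D .
\]

Let $\vf\in M^1_w$ be the window given by Theorem~\ref{thm:real}. Then $Z(\vf,\vf)=Z$. Near $K$ the function $V_\vf\vf$ is $F$ times a smooth function without zeros, and near $-K$ it is determined by \eqref{eq:sym}. So $\I(V_\vf\vf)=\I(F)$, and Proposition~\ref{prop:red} gives $\D(\vf,\vf)=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schwartz}]
For $D=[1,\infty]$ take the Gaussian. Otherwise Lemma~\ref{lem:sets} provides a non-empty compact set $E\subseteq[1,3]$ with $\U(E)=D$. Let $\vf$ be given by Proposition~\ref{prop:lines}. By Theorem~\ref{thm:crit} we have $\D(\vf,\vf)=\U(Z(\vf,\vf))$. Since $Z(\vf,\vf)\supseteq E\times\R$, Lemma~\ref{lem:prod} shows that this range is contained in $D$.

Conversely, let $p\in D$, so that $p'<\infty$. Let $S\in\FL^{p'}$ be supported in $Z(\vf,\vf)$. Its support has no isolated points, so it lies in $(E\cup(-E)\cup\{0\})\times\R$. The three closed sets $E$, $-E$ and $\{0\}$ are disjoint, and none of them supports a non-zero element of $\FL^{p'}(\R)$. By Lemma~\ref{lem:prod}, $S=0$.
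\end{proof}

\noindent\textsl{REMARK:} For windows in $M^1$ and $1<p<\infty$, the duality between localization operators and the Berezin transform also holds for symbols in $M^{p,\infty}$ \cite{BG}. The operators with such symbols therefore have the same annihilator in $\sch^{p'}$, namely the kernel of $\B$. So for these windows and exponents, Theorems~\ref{thm:crit}--\ref{thm:schwartz} remain true for this larger class of distributional symbols.

\end{document}
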